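\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\tikzset{vx/.style={circle,fill=black,inner sep=1.7pt},
wx/.style={circle,draw,fill=white,inner sep=1.7pt}}

\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\ex}{ex}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{The smallest independence number of triangle-free planar graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Masa\v{r}\'ik, Mus\'ilek and Pangr\'ac showed that, apart from one explicit infinite family, triangle-free planar graphs on $n$ vertices have independence number at least $(n+2)/3$. We give a short proof of their theorem from first principles.
\end{abstract}

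Triangle-free planar graphs can be colored with three colors (Gr\"otzsch~\cite{Gro}), so their independence number $\alpha$ is at least a third of their order. In fact, it is always strictly larger.

\begin{theorem}[Steinberg and Tovey~\cite{ST}]\label{thm-st}
Every triangle-free planar graph $G$ on $n\ge 1$ vertices satisfies $\alpha(G)\ge (n+1)/3$.
\end{theorem}

Infinitely many graphs attain this bound~\cite{Jones,ST}, and all of them belong to the class $\G$ of Definition~\ref{def-G}.

\begin{theorem}[Dvo\v{r}\'ak, Masa\v{r}\'ik, Mus\'ilek and Pangr\'ac~\cite{DMMP}]\label{thm-main}
Every triangle-free planar graph $G\notin\G$ on $n\ge 1$ vertices satisfies $\alpha(G)\ge (n+2)/3$.
\end{theorem}

This note gives a simpler proof of Theorem~\ref{thm-main}. It uses neither Gr\"otzsch's theorem nor Theorem~\ref{thm-st}. We keep three of the five reducible configurations of~\cite{DMMP} and shorten the argument by two observations. First, a vertex of degree two can be handled by applying the induction hypothesis twice and counting edges. This replaces the reduction of diamonds and the study of maximum independent sets in the graphs of $\G$. Second, the reduction at a vertex of degree three can be exploited completely before discharging starts. It implies that inside a suitable short cycle, vertices of degree three meet only $5$-faces, even next to the boundary. Consequently, we need no configurations with $4$-faces, no discharging rules for $4$-faces or $6$-faces, and no exceptional graphs in the discharging lemma.

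The remaining tools come from proofs of Gr\"otzsch's theorem that descend from Thomassen's~\cite{Tho}. The two nested cycles of Section~\ref{sec-unav} are a device of Dvo\v{r}\'ak, Kawarabayashi and Thomas~\cite{DKT}, also used in~\cite{DMMP}. The count in Lemma~\ref{lem-count} is the one from Dvo\v{r}\'ak's note~\cite{Dvo}.

In related work, Dvo\v{r}\'ak and Mnich~\cite{DM} and Dvo\v{r}\'ak and Venters~\cite{DV} describe the approximate structure of triangle-free planar graphs with $\alpha\le (n+k)/3$. The graphs of $\G$ also occur, under the name of chains, in the study of triangle-free graphs with few edges and given independence number; see Backelin~\cite{Bac} and Kr\"uger~\cite{Kru}. The smallest sets meeting all maximum independent sets of a chain are known from that work. The proof of Lemma~\ref{lem-deg} derives the case we need from the induction hypothesis.

All graphs are finite and simple. We write $|G|$ for the number of vertices of $G$ and $N[v]$ for the closed neighborhood of $v$. A \emph{$d$-vertex} is a vertex of degree $d$. The \emph{excess} of $G$ is
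\[\ex(G)=3\alpha(G)-|G|,\]
so the conclusion of Theorem~\ref{thm-main} reads $\ex(G)\ge 2$. We use without comment that in a triangle-free graph, cycles of length at most five have no chords and closed walks of length five are cycles.

\section{The extremal family}

An edge is \emph{light} if both its ends have degree two. To \emph{double} a $2$-vertex $x$ with neighbors $x_1$ and $x_2$, add a path $avb$ on three new vertices together with the edges $ax_1$, $ax_2$ and $bx$; see Figure~\ref{fig}.

\begin{definition}\label{def-G}
A graph belongs to $\G$ if it is the two-vertex path $P_2$, or if it arises from the $5$-cycle $C_5$ in zero or more steps, each of which doubles an end of a light edge.
\end{definition}

If $xx_2$ is light, then doubling $x$ is exactly the path--diamond replacement of~\cite{DMMP}, the diamond being $xbvax_2$. Thus $\G$ is the class defined there.

\begin{figure}[t]
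\centering
\begin{tikzpicture}[scale=0.95]
\node[vx,label=above:$x_1$] (x1) at (0,1) {};
\node[vx,label=below:$x_2$] (x2) at (0,-1) {};
\node[wx,label=left:$x$] (x) at (-1.3,0) {};
\node[wx,label=below:$b$] (b) at (-0.4,0) {};
\node[wx,label=below:$v$] (v) at (0.4,0) {};
\node[wx,label=right:$a$] (a) at (1.3,0) {};
\draw (x)--(x1)--(a)--(x2)--(x)--(b)--(v)--(a);
\begin{scope}[xshift=4.2cm]
\node[wx,label=right:$v$] (c) at (0,0) {};
\node[vx,label=above:$t$] (t) at (0,1) {};
\node[vx,label=below:$w$] (w) at (-0.8,-0.8) {};
\node[vx,label=below:$w'$] (ww) at (0.8,-0.8) {};
\draw (w)--(c)--(ww) (c)--(t);
\end{scope}
\begin{scope}[xshift=8.6cm]
\node[vx,label=above:{$t=v_5$}] (v5) at (90:0.9) {};
\node[wx,label=above:$v_1$] (v1) at (162:0.9) {};
\node[wx,label=left:$v_2$] (v2) at (234:0.9) {};
\node[wx,label=right:$v_3$] (v3) at (306:0.9) {};
\node[wx,label=above:$v_4$] (v4) at (18:0.9) {};
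\node[vx,label=above:$u_1$] (u1) at (162:1.7) {};
\node[vx,label=left:$u_2$] (u2) at (234:1.7) {};
\node[vx,label=right:$u_3$] (u3) at (306:1.7) {};
\node[vx,label=above:$u_4$] (u4) at (18:1.7) {};
\draw (v1)--(v2)--(v3)--(v4)--(v5)--(v1);
\draw (v1)--(u1) (v2)--(u2) (v3)--(u3) (v4)--(u4);
\end{scope}
\end{tikzpicture}
\caption{A doubled vertex, an open path and a safe pentagon. All edges at the white vertices are shown.}\label{fig}
\end{figure}

\begin{lemma}\label{lem-G}
Every graph $H\in\G$ has excess $1$. If $H\ne P_2$, then the following hold as well.
\begin{itemize}
\item[(a)] $H$ has minimum degree two and $(5|H|-10)/3$ edges. In every plane drawing of $H$, all faces are bounded by $5$-cycles.
\item[(b)] Unless $H=C_5$, the $2$-vertices of $H$ are exactly the ends of two light edges, and these edges are at distance at least three.
\item[(c)] For every vertex $z$, some light edge of $H$ is disjoint from $N[z]$.
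\end{itemize}
\end{lemma}
\begin{proof}
The claims are clear for $P_2$ and $C_5$. We use induction, letting $H$ arise from $H_0\in\G$ by doubling an end $x$ of a light edge, with the notation above.

Any independent set of $H_0$ can be extended by $v$. Conversely, if an independent set of $H$ contains two new vertices, then they are $a$ and $b$, and replacing the pair by $x$ gives an independent set of $H_0$. Hence $\alpha(H)=\alpha(H_0)+1$ and $\ex(H)=1$.

Doubling adds three vertices, of degrees $3$, $2$ and $2$, and five edges. In any drawing of $H$, they lie in one face of $H_0$. This face is bounded by a $5$-cycle $x_1xx_2pq$, and it is split into faces bounded by $x_1xbva$, $x_2xbva$ and $x_1ax_2pq$. This proves (a).

The $2$-vertices of $H_0$ outside $\{x_1,x,x_2\}$ are the two ends of an edge $e$, whether or not $H_0=C_5$. Thus the $2$-vertices of $H$ are the ends of $e$ and of $vb$. Only $v,b,a,x,x_1,x_2$ are within distance two of $vb$, which proves (b). Finally, (b) implies (c).
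\end{proof}

\section{Two reducible configurations}

Let $G$ be a triangle-free planar graph. Each of the following configurations (see Figure~\ref{fig}) comes with a vertex $t$ of $G$, a \emph{reduced graph} $G'$, and a vertex $z$ of $G'$. Parallel edges of $G'$ are merged.

\begin{itemize}
\item An \emph{open path} is a path $wvw'$ with $\deg(v)=3$ that lies in no $5$-cycle. Let $t$ be the third neighbor of $v$. To get $G'$, delete $t$ and contract $wvw'$ to a vertex $z$.

\item A \emph{safe pentagon} is a $5$-cycle $C=v_1\ldots v_5$ with the following properties. The vertices $v_1,\ldots,v_4$ have degree three, and their respective neighbors $u_1,\ldots,u_4$ off $C$ are distinct and pairwise non-adjacent. Moreover, $G-V(C)$ has no $u_1$--$u_4$ path of length two and no $u_2$--$u_3$ path of length three. Let $t=v_5$. To get $G'$, delete $V(C)$, join $u_1$ to $u_4$, and identify $u_2$ and $u_3$ into a vertex $z$.
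\end{itemize}

\begin{lemma}\label{lem-red}
In both cases, $G'$ is a triangle-free planar graph with $\ex(G')\le\ex(G)$. If $G$ has minimum degree at least three, then $G'\notin\G$.
\end{lemma}
\begin{proof}
The graph $G'$ is planar, being a minor of $G$; for a pentagon, use the disjoint paths $u_1v_1v_5v_4u_4$ and $u_2v_2v_3u_3$. For an open path, a triangle of $G'$ would come from a $5$-cycle through $wvw'$. For a pentagon, a triangle would contain $z$ or the edge $u_1u_4$, but not both, since $z$ is not adjacent to $u_1$. It would therefore come from one of the two forbidden paths.

Let $S$ be a maximum independent set of $G'$. For an open path, replace $z$ by $w$ and $w'$ if $z\in S$, and add $v$ otherwise. This gains one vertex, and $|G|=|G'|+3$. For a pentagon, we may assume by symmetry that $u_1\notin S$, and we add $v_1$. Then we replace $z$ by $u_2$ and $u_3$ if $z\in S$, and add $v_3$ otherwise. This gains two vertices, and $|G|=|G'|+6$. The resulting sets are independent in $G$, so $\ex(G')\le\ex(G)$.

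Suppose that $G$ has minimum degree at least three. Then $|G'|\ge 3$, because $|G|\ge 6$ in the first case and $z,u_1,u_4\in V(G')$ in the second. A vertex of $G'-N[z]$ has the same degree in $G'$ as in $G$ unless it is a neighbor of $t$. Two neighbors of $t$ in $G'-N[z]$ cannot be adjacent, since $G$ is triangle-free and $u_1$ is not a neighbor of $t$. Hence every light edge of $G'$ meets $N[z]$, and $G'\notin\G$ by Lemma~\ref{lem-G}(c).
\end{proof}

\section{Minimum counterexamples}

A \emph{minimum counterexample} is a non-empty triangle-free planar graph $G\notin\G$ with $\ex(G)\le 1$ and with $|G|$ as small as possible. Since the graphs of $\G$ have excess $1$, such a graph $G$ has the following property.
\begin{itemize}
\item[$(*)$] Every non-empty triangle-free planar graph $H$ with $|H|<|G|$ satisfies $\ex(H)\ge 1$, with equality only if $H\in\G$.
\end{itemize}

\begin{lemma}\label{lem-deg}
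Every minimum counterexample $G$ is connected, and all its vertices have degree at least three.
\end{lemma}
\begin{proof}
The excess is additive over components, so $G$ is connected by $(*)$. Suppose that a vertex $v$ has degree $d\le 2$, and let $H=G-N[v]$. This graph is non-empty, as no path on at most three vertices is a counterexample. Adding $v$ to an independent set of $H$ shows that $1\ge\ex(G)\ge\ex(H)+2-d$. By $(*)$, we have $d=2$ and $H\in\G$.

Let $a$ and $b$ be the neighbors of $v$, and let $X$ be the set of vertices of $H$ adjacent to $a$ or $b$. Adding $a$ and $b$ to an independent set of $H-X$ shows that $1\ge\ex(G)\ge\ex(H-X)+3-|X|$, and so
\begin{equation}\label{eq-X}
\ex(H-X)\le |X|-2.
\end{equation}
If $H=P_2$, this forces $X=V(H)$, and then $G=C_5\in\G$ because $G$ has no triangle. Hence $H\neq P_2$.

Draw $G$ in the plane. By Lemma~\ref{lem-G}(a), the face of $H$ containing $avb$ is bounded by a $5$-cycle $F$, and $X\subseteq V(F)$. If $|X|\ge 4$, then four consecutive vertices of $F$ are joined alternately to $a$ and $b$, contrary to planarity. Thus $|X|\le 3$ and $H-X$ is non-empty. By \eqref{eq-X} and a second application of $(*)$,
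\[|X|=3\quad\text{and}\quad H-X\in\G.\]

We claim that $X$ induces a path $x_1xx_2$, where $x$ is an end of a light edge of $H$. If $H=C_5$, this holds because $H-X=P_2$. Otherwise Lemma~\ref{lem-G}(a) applies to both $H$ and $H-X$, so exactly five edges of $H$ meet $X$. On the other hand, the vertices of $X$ are pairwise at distance at most two in $H$. By Lemma~\ref{lem-G}(b), $X$ contains at most two $2$-vertices of $H$, and if it contains two, they are adjacent. As $X$ spans at most two edges, at least $2+2+3-2=5$ edges of $H$ meet $X$. Equality means that $X$ induces a path containing a light edge, which proves the claim.

We may assume that $x$ is adjacent to $b$. Since $G$ has no triangle, the edges between $\{a,b\}$ and $X$ are exactly $bx$, $ax_1$ and $ax_2$. Thus $G$ arises from $H$ by doubling $x$, contrary to $G\notin\G$.
\end{proof}

\begin{corollary}\label{cor-excl}
A minimum counterexample has no open path and no safe pentagon.
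\end{corollary}
\begin{proof}
By Lemmas~\ref{lem-red} and~\ref{lem-deg}, the reduced graph would be a smaller counterexample.
\end{proof}

\section{Unavoidability}\label{sec-unav}

Throughout this section, $G$ is a connected triangle-free planar graph with minimum degree at least three and with no open path. We show that $G$ has a safe pentagon.

For a cycle $Q$ in a plane drawing of $G$, \emph{inside $Q$} means in the open disk bounded by $Q$, and $G_Q$ consists of $Q$ and everything inside it. We call $Q$ \emph{full} if there is a vertex inside it. A \emph{shortcut} of $Q$ is a path of length one or two that has its ends on $Q$ and is otherwise inside $Q$.

By Euler's formula, $G$ has a $3$-vertex. As no path is open, $G$ has a $5$-cycle. This cycle misses some vertex, so we can fix a drawing in which it is full. Choose two cycles, possibly equal, each bounding an inclusionwise minimal disk subject to the stated condition:
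\begin{itemize}
\item $L$ is a full cycle of length at most five in $G$;
\item $K$ is a full cycle of length at most six in $G_L$.
\end{itemize}
Since cycles of length at most five have no chords, $G_L$ is an induced subgraph of $G$, and every such cycle of $G_L$ other than $L$ bounds a face of $G$.

\begin{lemma}\label{lem-disk}
The cycles $L$ and $K$ have the following properties.
\begin{itemize}
\item[(a)] Neither of them has a shortcut.
\item[(b)] Every $3$-vertex inside $L$ is incident with three $5$-faces.
\item[(c)] If a cycle of length at most six in $G_K$ passes through a $3$-vertex inside $K$, then it bounds a $5$-face.
\end{itemize}
\end{lemma}
\begin{proof}
A shortcut of $Q\in\{L,K\}$ splits the disk of $Q$ into two disks, whose boundary cycles have total length at most $|Q|+4$. Each of these cycles has length at least four, hence at most $|Q|$, so neither is full. As $Q$ is full, the shortcut has a middle vertex $x$, and $x$ is the only vertex inside $Q$. The neighbors of $x$ form an independent set of size at least three in $Q$. Thus $|Q|=6$, and $x$ is a $3$-vertex incident with $4$-faces. This proves (a) for $L$, and shows that (a) for $K$ follows from (b).

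To prove (b), let $v$ be a $3$-vertex inside $L$, and let $w$ and $w'$ be any two of its neighbors. The path $wvw'$ is not a shortcut of $L$, so we may assume that $w'$ is inside $L$. The path is not open, so it lies in a $5$-cycle $vwyy'w'$, and $w,y'\in V(G_L)$. If $y\notin V(G_L)$, then $w$ and $y'$ are non-adjacent vertices of $L$. Since $|L|\le5$, they have a common neighbor on $L$, which we use in place of $y$. In either case, $wvw'$ lies in a $5$-cycle of $G_L$ other than $L$, and this cycle bounds a face. The three choices of $\{w,w'\}$ give the three faces at $v$.

A cycle as in (c) differs from $K$, so it is not full. It therefore encloses either one face, or a chord and two $4$-faces. By (b), it encloses a $5$-face.
\end{proof}

\begin{lemma}\label{lem-count}
Some face inside $K$ is bounded by a $5$-cycle $C=v_1\ldots v_5$ such that, for $1\le i\le 4$, the vertex $v_i$ has degree three, and both $v_i$ and its neighbor $u_i\notin V(C)$ are inside $K$.
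\end{lemma}
\begin{proof}
In this proof, degrees and faces refer to the connected graph $G_K$. Vertices inside $K$ have the same degree as in $G$. Hence all $2$-vertices lie on $K$, and since $K$ is full, some vertex of $K$ has degree at least three.

Give charge $\deg(v)-4$ to each vertex $v$, and charge $|f|-4$ to each bounded face $f$, where $|f|$ is its length. By Euler's formula, the total is $-8-(|K|-4)=-4-|K|$. Move the charge as follows.
\begin{description}
\item[Rule 1:] Each $2$-vertex takes $1/3$ from the bounded face incident with it.
\item[Rule 2:] Each $3$-vertex $v$ inside $K$ takes $1/3$ for each of its neighbors $u$. It takes this amount from $u$ if $u\in V(K)$, and otherwise from the face at $v$ that is not incident with the edge $uv$.
\end{description}
The vertices inside $K$ end with non-negative charge. A vertex of $K$ of degree $d$ ends with $-5/3$ if $d=2$, and with at least $d-4-(d-2)/3\ge-4/3$ if $d\ge3$. Together, the vertices hold more than $-5|K|/3$, which is at least $-4-|K|$ because $|K|\le6$. Consequently, some bounded face $f$ ends with negative charge.

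The face $f$ pays at most $|f|/3$, so $|f|\in\{4,5\}$, and $f$ is bounded by a cycle $C\ne K$. Suppose that $C$ contains a $2$-vertex. Then $C$ and $K$ share a path of length at least two whose ends have degree at least three. If $|f|=4$, the rest of $C$ contains a shortcut of $K$, contrary to Lemma~\ref{lem-disk}(a). If $|f|=5$, then $f$ pays nothing to these two ends, and its charge stays non-negative.

Hence $f$ pays only by Rule~2. By Lemma~\ref{lem-disk}(b), it is a $5$-face, so it pays at least four of its vertices. These can be labeled $v_1,\ldots,v_4$ as required.
\end{proof}

\begin{corollary}\label{cor-safe}
The cycle $C$ of Lemma~\ref{lem-count} is a safe pentagon of $G$.
\end{corollary}
\begin{proof}
As $G$ has minimum degree at least three, no path of length two lies in two different facial cycles.

For $1\le i<j\le4$, the cycle $C$ contains a $v_i$--$v_j$ path $P$ of length $\ell\le2$. If $u_i$ and $u_j$ were equal or adjacent, then $P$ would extend through them to a cycle of $G_K$ of length at most $\ell+3$. By Lemma~\ref{lem-disk}(c), we would have $\ell=2$, and $P$ would lie in a second facial cycle, which is impossible.

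A path $u_1pu_4$ in $G-V(C)$ would give the $6$-cycle $u_1v_1v_5v_4u_4p$ in $G_K$, contrary to Lemma~\ref{lem-disk}(c).

Finally, by Lemma~\ref{lem-disk}(b), the second face at the edge $v_2v_3$ is bounded by a $5$-cycle $u_2v_2v_3u_3y$. A path $u_2pqu_3$ in $G-V(C)$ would give another $5$-cycle $u_2pqu_3y$. Since $u_2$ and $u_3$ are inside $L$, this cycle would lie in $G_L$ and bound a face. The path $u_2yu_3$ would then lie in two facial cycles, which is again impossible.
\end{proof}

\section{The independence bound}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If the theorem fails, there is a minimum counterexample $G$. By Lemma~\ref{lem-deg} and Corollary~\ref{cor-excl}, $G$ satisfies the assumptions of Section~\ref{sec-unav} and has no safe pentagon. This contradicts Corollary~\ref{cor-safe}.
\end{proof}

Since the graphs of $\G$ have excess $1$, Theorem~\ref{thm-st} follows as well, with equality exactly for the graphs of $\G$.

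\end{document}
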